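\documentclass[a4paper,11pt]{amsart}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{nota}[thm]{}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\def\X{\mathcal X}
\def\L{\mathcal L}
\def\O{\mathcal O}
\def\E{\mathcal E}
\def\G{\mathcal G}
\def\ZZ{\mathcal Z}
\def\m{\mathfrak m}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\wt}{\operatorname{wt}}

\begin{document}

\title{On Brill--Noether loci in N\'eron models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the Brill--Noether existence theorem, without base change, for smoothings of stable curves with an arbitrary loopless dual graph. Namely, let $X$ be a general stable curve with smooth components, each of genus at least $6(r+2)^3$ times the number of nodes on it. We show that a general regular smoothing of $X$ carries a $g^r_d$ defined over the function field of the base whenever $\rho(g,r,d)\geq 0$. The hypothesis does not involve the number of components. We give a version for smoothings with singular total space, and show by an example that some hypothesis on the components is necessary.
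\end{abstract}

\maketitle

{\small \tableofcontents}

\section{Introduction}

For a smooth projective curve $C$ of genus $g$, the fibers of the Abel map $\Sym^dC\to\Pic^dC$ are the complete linear systems. By the theorem of Kempf and Kleiman--Laksov, the locus $W^r_d(C)$ over which they have dimension at least $r$ is nonempty as soon as
$$
\rho:=\rho(g,r,d)=g-(r+1)(g-d+r)\geq 0 .
$$

Is the same true for the Abel maps of a stable curve $X$? Let $f:\X\to\Spec k[[t]]$ be a smoothing of $X$ with regular total space, and set $K:=k((t))$. The Abel maps of Caporaso and Esteves \cite{CE} take values in the N\'eron model $N^d_f$ of $\Pic^d\X_K$, whose sections are the line bundles defined over $K$. So the question is whether the closure of $W^r_d(\X_K)$ in $N^d_f$ has a section.

The classical theorem does not answer it. It produces a line bundle over a ramified extension of $K$, and such an extension changes both the regular model and the N\'eron model. Limit linear series give an answer for general curves of compact type. If the dual graph has many cycles, though, the twists of a linear series along the components are governed by a large linear system, whose solutions need not be integers.

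Our main result is a positive answer for every loopless dual graph, under a condition on each component separately. Denote by $g_v$ the genus of the component $C_v$ of $X$, and by $k_v$ the number of nodes on it. The field $k$ is algebraically closed of characteristic $0$.

\begin{thm}\label{main}
Fix the dual graph of a stable curve of genus $g$ with smooth components, and integers $r\geq1$ and $d$ such that
$$
\rho(g,r,d)\ \geq\ r\sum_v\max\{0,\ 6(r+2)^3k_v-g_v\}.
$$
Let $f$ be a general regular smoothing of a general curve with this dual graph. Then $\X_K$ has a line bundle of degree $d$, defined over $K$, with at least $r+1$ independent sections.

In particular, if $g_v\geq 6(r+2)^3k_v$ for every $v$, this holds whenever $\rho\geq0$.
\end{thm}

Here ``general'' is a condition on the first order part of $f$ only; see \ref{dir}. The bound $\rho\geq0$ is the best possible, by the Brill--Noether theorem. Nothing is assumed about the size or the shape of the graph. For instance, the last statement applies to every trivalent graph with components of one fixed genus, depending only on $r$. The corresponding strata of $\overline M_g$ have codimension proportional to $g$.

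We deduce Theorem \ref{main} from Theorem \ref{thick}, in which the total space may be singular. If the thicknesses of the nodes are comparable and satisfy no short linear relation, then the conclusion holds for \emph{every} smoothing with those thicknesses.

The idea is to choose the twists first, and to choose them integral. We prescribe them freely along a spanning tree, selected so that the orders of vanishing forced at the other nodes stay bounded. The residues of the twists modulo $r+1$ are then adjusted so that the Brill--Noether number is shared among the components with no loss. Finally, we solve one Schubert problem on each component, glue the solutions, and apply Hensel's lemma.

\

The problem left open in \cite{CE}, of extending the Abel maps in degree $d>1$, is treated in \cite{AAP}. Their fibers are related to limit linear series in \cite{EO}. The question considered here comes from Caporaso's approach \cite{C} to Baker's existence conjecture for finite graphs, \cite{B}, Conj.~3.9(1). For curves with rational components it is stated explicitly by Christ and Ma, \cite{CM}, Section~4. They bound the degree of the necessary base change by the Castelnuovo number, and exhibit special curves of genus $4$ for which a base change is needed.

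Beyond compact type, smoothing theorems for limit linear series are due to Osserman \cite{O2} for curves of pseudocompact type, and to He and Zhang \cite{HZ} for some further dual graphs. We know of no earlier published existence theorem over $K$, in the full range $\rho\geq0$, that is uniform in the dual graph. Describing a degenerating series by one lattice for each component goes back to \cite{EH2}, and is the point of view of \cite{HZ}. For $r=1$ our numerical data amount to a tropical morphism to a tree, of the kind studied in \cite{DV}.

We do not prove Baker's conjecture, which concerns rational components. For these Theorem \ref{main} is vacuous, and we have made no effort to optimize its constant. The right-hand side of its inequality cannot be replaced by zero, however; see Proposition \ref{triangle}.

The plan of the paper is the following. In Section \ref{smoothings} we state Theorem \ref{thick} and derive Theorem \ref{main} from it. Section \ref{one} deals with a single component. In Section \ref{orders} we choose the orders of vanishing at the nodes. In Section \ref{glue} we prove Theorem \ref{thick}, and end with the example.

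\section{Smoothings of stable curves}\label{smoothings}

\begin{nota}{\it Setup.}
We fix a connected loopless graph $G=(V,E)$, with $E\neq\emptyset$, and genera $g_v$ making it the dual graph of a stable curve $X=\bigcup_{v\in V}C_v$ of genus
$$
g=\textstyle\sum_v g_v+|E|-|V|+1 .
$$
We call $X$ {\it general} if each $C_v$, marked by its nodes, lies in a certain dense open subset of its moduli space. These subsets will be defined over $\mathbb Q$, and will depend only on the numerical data.

We fix $r\geq1$ and set $n:=r+1$. Vectors of length $n$ are indexed by $0,\dots,r$, and $|a|$ is the sum of the entries of $a$. A {\it $K$-rational $g^r_d$} on a curve over a field $K$ is a line bundle of degree $d$ on it with at least $n$ independent sections.
\end{nota}

\begin{nota}\label{dir}{\it General regular smoothings.}
Choose a smooth connected variety $U$, \'etale over the stack $\overline{\mathcal M}_g$, with functions $q_e$, $e\in E$, having the following properties. The boundary of $U$ is the union of the divisors $q_e=0$. Their intersection $Z$ is irreducible and parametrizes curves with dual graph $G$. The node $e$ has local equation $xy=q_e$.

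Let $\tilde U$ be the blowup of $U$ along $Z$, with the strict transforms of the boundary divisors removed. Its exceptional divisor is $\tilde Z\cong Z\times\Gm^E/\Gm$. A regular smoothing of a curve in $Z$ is an arc $\Spec k[[t]]\to\tilde U$ transversal to $\tilde Z$. We say that a property holds for a {\it general regular smoothing of a general curve} if it holds for all such arcs centered in a dense open subset of $\tilde Z$.
\end{nota}

\begin{nota}\label{hahn}{\it Thick nodes.}
Let $k_0$ be an algebraically closed field of characteristic $0$, and $\Gamma$ an ordered abelian group. Let $K=k_0((t^\Gamma))$ be the field of series with well-ordered support. Its valuation ring $(R,\m)$ is Henselian. For $\Gamma=\Z$ we have $R=k_0[[t]]$.

Let $\X\to\Spec R$ be a stable curve with smooth generic fiber, whose closed fiber $X$ has dual graph $G$. \'Etale locally at the node $e$ it has equation $xy=t^{\ell_e}$, where $\ell_e>0$ is the {\it thickness} of $e$. We assume that $K=R[t^{-\ell_e}]$ for every $e$, which is automatic for $\Gamma=\Z$.

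The ideals $(t^{\ell_e})$ then have the same radical $\mathfrak p$. Over $R/\mathfrak p$ the curve $\X$ is a union of smooth curves lifting the $C_v$. Let $\X_v\subset\X$ be the complement of those with index different from $v$. The $\X_v$ cover the smooth locus $\dot\X$ of $\X$ over $R$, and any two of them intersect in $\X_K$.
\end{nota}

\begin{thm}\label{thick}
Let $\Lambda\geq1$ be a rational number and $c\geq 6\Lambda r(r+2)^2+r$ an integer. Let $\X$ be as in {\rm\ref{hahn}}, with $X$ general. Assume that
\begin{enumerate}[{\rm (i)}]
\item\label{comp} $\ell_e\leq\Lambda\ell_{e'}$ for all $e,e'\in E$;
\item\label{res} the $\ell_e$ satisfy no nontrivial linear relation with integer coefficients of absolute value at most $c$;
\item\label{rho} $\rho(g,r,d)\geq r\sum_v\max\{0,ck_v-g_v\}$.
\end{enumerate}
Then $\X_K$ has a $K$-rational $g^r_d$.
\end{thm}

The proof takes up the next three sections. A regular smoothing has all $\ell_e=1$, so it violates \eqref{res} when there are two or more nodes. We get around this by perturbing the thicknesses infinitesimally.

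\begin{proof}[Proof of Theorem \ref{main}]
Order $\Gamma:=\Z^E$ first by the sum of the coordinates and then lexicographically, and let $\ell_e$ be its standard basis. Conditions \eqref{comp}--\eqref{rho} hold with $\Lambda=(r+1)/r$ and $c=6(r+2)^3$.

Let $k_0$ be an algebraic closure of $k(Z)$. The completed local ring of $U$ at the generic point of $Z$ is $k(Z)[[q_e:e\in E]]$. We embed it in $R$ by $q_e\mapsto t^{\ell_e}$. The pullback of the universal curve has general closed fiber. Let $\mathcal W$ be the relative $W^r_d$ over $\tilde U\smallsetminus\tilde Z$. By Theorem \ref{thick}, the map $\Spec k_0((t^\Gamma))\to\tilde U$ lifts to $\mathcal W$.

The sum of the coordinates defines a discrete valuation of $k_0((t^\Gamma))$; let $R'$ be its ring. On $k(U)$ this valuation is the order along $Z$. Hence $R'$ dominates the local ring $\O$ of $\tilde U$ at the generic point of $\tilde Z$, and any one of the $q_e$, say $q$, is a uniformizer of both. As the characteristic is $0$, N\'eron desingularization (\cite{BLR}, 3.6) shows that $R'$ is a filtered colimit of smooth $\O$-algebras. So our lift is defined over $A[1/q]$, for a smooth $\O$-algebra $A$ with $A/qA\neq0$.

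A smooth morphism has sections \'etale locally on its image. Spreading out, we obtain an \'etale map $U'\to\tilde U$ whose image meets $\tilde Z$, and a section of $\mathcal W$ over the complement in $U'$ of the preimage of $\tilde Z$. Every regular smoothing centered in the image of $U'$ lifts to $U'$, and so its $W^r_d$ has a $k((t))$-point. This point is given by a line bundle, because the smoothing has a section.
\end{proof}

\section{Linear series on one component}\label{one}

\begin{nota}\label{data}{\it Flagged series.}
Let $C$ be a smooth curve of genus $h$ with a finite set of marked points, partitioned into classes $P_1,\dots,P_s$. At each marked point $x$ fix integers $a_0(x)\leq\dots\leq a_r(x)$. We assume that each class contains a point where this sequence is strictly increasing.

For $m\in\Z$, let $\G$ be the scheme parametrizing $(L,W,W^1_\bullet,\dots,W^s_\bullet)$, where $L\in\Pic^mC$, where $W$ is an $n$-dimensional subspace of $H^0(L(-\sum a_0(x)x))$, and where each $W=W^j_0\supset\dots\supset W^j_r$ is a complete flag such that
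$$
\text{the sections in $W^j_i$ have order at least $a_i(x)$ at every $x\in P_j$.}
$$
Locally, $\G$ is cut out in a product of flag bundles over a Grassmann bundle over $\Pic^mC$, and counting equations gives the expected dimension
\begin{equation}\label{eps}
\epsilon:=h+n(m-h-r)+s\frac{rn}{2}-\sum_x|a(x)| .
\end{equation}
The same description holds in families, even when points of one class come together. So, if a fiber of such a family is smooth of dimension $\epsilon$ at a point, then the family is smooth there.

Set $\wt:=\sum_x\sum_i(a_i(x)-a_0(x))$. Recall that two flags $W_\bullet$ and $W'_\bullet$ are {\it opposite} if $W_i\cap W'_{n-i}=0$ for $1\leq i\leq r$.
\end{nota}

\begin{prop}\label{local}
Assume that the pointed curve is general and that $\epsilon\geq r\max\{0,\wt-h\}$. Then $\G$ has a point at which it is smooth of dimension $\epsilon$, and such that
\begin{enumerate}[{\rm (a)}]
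\item\label{opp} the $s$ flags are pairwise opposite;
\item\label{exact} for all $i$, $j$ and $x\in P_j$, some section in $W^j_i$ has order exactly $a_i(x)$ at $x$.
\end{enumerate}
\end{prop}

\begin{proof}
After twisting $L$ we may assume that all $a_0(x)=0$. Define ramification sequences
$$
\alpha^j_i:=\sum_{x\in P_j}a_i(x)-i,\qquad\alpha:=\alpha^1+\dots+\alpha^s .
$$
Then $|\alpha|\leq\wt$ and $\epsilon=h-nb-|\alpha|$, where $b:=h-m+r$. We begin with one marked point, split it into $s$ points, and then split each of these into a class.

First, we claim that $\sum_i\max\{0,\alpha_i+b\}\leq h$. If $b\geq0$ the sum is $h-\epsilon$. If $b<0$ it is zero or at most $|\alpha|+b$, and $\epsilon\geq r(|\alpha|-h)$ gives $b\leq h-|\alpha|$. This proves the claim, which also gives $\alpha_r\leq m-r$. By \cite{EH3}, Prop.~1.2, a general pointed curve $(C,p)$ of genus $h$ therefore has a $g^r_m$ with ramification exactly $\alpha$ at $p$. By \cite{COP}, Thm.~1.1, the scheme of such series is smooth of dimension $\epsilon$.

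Second, if $s>1$, attach $\mathbb P^1$ to $C$ by gluing $\infty$ to $p$, and choose general points $p_1,\dots,p_s\in\mathbb A^1$. The series on $C$ and the series of Lemma \ref{line} below form a refined limit linear series, with ramification $\alpha^j$ at $p_j$. Near it, the scheme of such limit series is the product of the schemes for the two components. So it is smooth of dimension $\epsilon$. In a smoothing family, the relative scheme has dimension at least $\epsilon$ plus that of the base; see \cite{EH2}, Thm.~3.3, and \cite{O1}, Sections 5--6. Hence it is smooth over the base at our point. Exact ramification and oppositeness are open conditions. So a general $(C,p_1,\dots,p_s)$ has a series with ramification exactly $\alpha^j$ at each $p_j$, with pairwise opposite osculating flags, at which the scheme of such series is smooth of dimension $\epsilon$.

Third, let all the points of $P_j$ coincide with $p_j$. Where the ramification is exact, the flags are determined, scheme-theoretically, by $(L,W)$. So we have found a point of this degenerate $\G$ at which it is smooth of dimension $\epsilon$. By \ref{data} the point deforms when the marked points move apart. Condition \eqref{opp} is open. So is \eqref{exact}, which says that $W^j_i$ does not vanish on the divisor $x+\sum_{x'\in P_j}a_i(x')x'$.
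\end{proof}

\begin{lemma}\label{line}
For general $p_1,\dots,p_s\in\mathbb A^1$, the scheme of $g^r_m$'s on $\mathbb P^1$ with ramification at least $\alpha^j$ at each $p_j$, and with vanishing orders at least $m-\alpha_r-r,\dots,m-\alpha_0$ at $\infty$, is one reduced point. At this point all the conditions are met exactly, and the osculating flags at the $p_j$ are pairwise opposite.
\end{lemma}

\begin{proof}
The scheme is an intersection of Schubert varieties of complementary total codimension, and is finite by \cite{EH1}, Thm.~2.3. Its length is the Littlewood--Richardson coefficient of $\alpha=\sum\alpha^j$ in the product of the $\alpha^j$, which is $1$.

To exhibit the point, set $T_i:=\prod_j(z-p_j)^{\alpha^j_i-\alpha^j_{i-1}}$ for $1\leq i\leq r$, and define operators by $D_0u:=u$ and $D_iu:=(D_{i-1}u)'/T_i$. Let $W$ be the space of polynomials $u$ with $D_ru$ constant. For each $j$, a basis of $W$ is
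$$
u_0=1,\qquad u_i=\int_{p_j}T_1\int_{p_j}T_2\cdots\int_{p_j}T_i\quad(1\leq i\leq r).
$$
The polynomial $u_i$ has degree $\alpha_i+i$, and order $\alpha^j_i+i$ at $p_j$. So $W$ is our point, and $W^j_i$ consists of the $u\in W$ for which $D_0u,\dots,D_{i-1}u$ vanish at $p_j$.

Oppositeness of two given flags is an open condition on $(p_1,\dots,p_s)$, so one example for each pair is enough. We use P\'olya's form of Rolle's theorem \cite{P}. Take the points real, with $p_1<p_2$ and no other point between them. Suppose $0\neq u\in W^1_i\cap W^2_{n-i}$; we may take $u$ real. Let $l\leq r$ be the largest index with $D_lu\neq0$, so that $D_lu$ is a nonzero constant.

For $j\leq l$ let $z_j$ be the number of zeros of $D_ju$ in $[p_1,p_2]$. Here an interior zero counts once, and an endpoint counts as many times as there are consecutive functions $D_ju,D_{j+1}u,\dots$ vanishing at it. Then $z_0\geq n$. Since no $T_j$ vanishes in $(p_1,p_2)$, Rolle's theorem gives $z_{j+1}\geq z_j-1$. Thus $z_l\geq1$, a contradiction.
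\end{proof}

\section{Orders of vanishing at the nodes}\label{orders}

From here to the end of the proof of Theorem \ref{thick} we keep its hypotheses. Set $\ell:=\max_e\ell_e$ and $M:=(r+2)\ell$. By \eqref{rho} we may fix integers $\epsilon_v$ with
\begin{equation}\label{share}
\epsilon_v\geq r\max\{0,ck_v-g_v\},\qquad\sum_v\epsilon_v=\rho .
\end{equation}
We shall use the vector
$$
\mu:=(0,2,4,\dots,2r-2,2r+1).
$$
It is strictly increasing, and
\begin{equation}\label{mu}
|\mu|=rn+1\equiv1 \pmod n,\qquad|\mu|\leq\sum_i(\mu_r-\mu_i)=r(r+2).
\end{equation}

\begin{nota}\label{tree}{\it The spanning tree.}
Fix a vertex $o$, and let $\dist(v)$ be the least number of edges in a path from $o$ to $v$. Call $\min\{\dist(u),\dist(v)\}$ the {\it level} of an edge with ends $u$ and $v$. Build a spanning tree $S\subseteq E$ by Kruskal's rule: run through the edges by decreasing level, and keep those that close no cycle. Then
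\begin{equation}\label{kruskal}
\begin{array}{c}
\text{the ends of an edge of level $j$ are joined in $S$ by a path}\\
\text{all of whose vertices have $\dist\geq j$.}
\end{array}
\end{equation}

Let $\chi:V\to\{0,1\}$ be the proper coloring of $S$ with $\chi(o)=0$, and set $F:=2\dist+\chi$. The ends of an edge of $S$ have different values of $F$; orient it toward the larger value. Let $s_v$ be the number of edges of $S$ leaving $v$, increased by $1$ if $v\neq o$. Then
\begin{equation}\label{sums}
\sum_vs_v=2(|V|-1).
\end{equation}
\end{nota}

\begin{nota}\label{height}{\it Heights.}
Mark one end of each edge not in $S$, and let $b_v$ be the number of marks at $v$. By \eqref{share} and \eqref{sums}, the integers $g_v+s_vrn/2+b_v-\epsilon_v$ add up to $g-\rho+rn(|V|-1)$, which is divisible by $n$. Since $S$ is a tree, there are thus residues $\bar\sigma_e\in\Z/n\Z$, for $e\in S$, such that for every $v$
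\begin{equation}\label{cong}
\sum_{e\in S\text{ leaving }v}\bar\sigma_e-\sum_{e\in S\text{ entering }v}\bar\sigma_e\equiv g_v+s_v\frac{rn}2+b_v-\epsilon_v \pmod n .
\end{equation}

Next choose $\phi:V\to\Gamma$ and integers $\sigma_e\equiv\bar\sigma_e$ such that
\begin{equation}\label{window}
MF(v)\leq\phi(v)<MF(v)+n\ell
\end{equation}
for every $v$, and $\phi(v)-\phi(u)=\sigma_e\ell_e$ for every $e\in S$ going from $u$ to $v$. To do so, set $\phi(o)=0$ and move outward along $S$. The admissible values at each new vertex form a progression of difference $n\ell_e\leq n\ell$, which meets the interval \eqref{window}; here \eqref{comp} guarantees that it reaches that far. Notice that
\begin{equation}\label{gap}
F(u)<F(v)\ \Longrightarrow\ \phi(v)-\phi(u)>\ell .
\end{equation}
In particular $0<\sigma_e<4\Lambda(r+2)\leq c$. By \eqref{res}, $\phi$ is injective. We orient every edge of $G$ by increasing $\phi$; on $S$ this is the previous orientation.
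\end{nota}

\begin{nota}\label{ord}{\it The orders.}
Let $e\in E$ go from $u$ to $v$, and let $w$ be the vertex with least $\phi$ on the path of $S$ joining them. We say that $e$ has {\it type I} if $w=u$, and {\it type II} otherwise. The edges of $S$ have type I. Set
$$
\beta:=\phi(u)-\phi(w),\qquad\beta':=\phi(v)-\phi(w),\qquad\delta^e_i:=\beta'\mu_i-\beta\mu_{r-i}.
$$
The sequence $\delta^e$ is strictly increasing. If $e$ has level $j$, then $\phi(w)\geq2jM$ by \eqref{kruskal}. One end of $e$ has $\phi<(2j+2)M$, and the other has $\phi<(2j+4)M$. Hence
\begin{equation}\label{short}
\beta+\beta'<6M .
\end{equation}
This inequality is the reason why our bounds do not depend on the size of $G$.

We shall choose $\lambda_e\in\Gamma$ presently. We then attach to the two branches of the node $e$ the integers
\begin{equation}\label{ceil}
\Big\lceil\frac{\delta^e_i+\lambda_e}{\ell_e}\Big\rceil\ \text{ on }C_u,\qquad
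\Big\lceil-\frac{\delta^e_i+\lambda_e}{\ell_e}\Big\rceil\ \text{ on }C_v\qquad(0\leq i\leq r).
\end{equation}
Here $\lceil\gamma/\ell_e\rceil$ is the least integer $q$ with $q\ell_e\geq\gamma$. Reading the second list backward, we get a nondecreasing sequence $a(x)$ at each branch $x$. We call the index $i$ {\it tight} if $\delta^e_i+\lambda_e\in\Z\ell_e$.

If $e\in S$, take $\lambda_e:=0$. Every index is tight, and the orders are $\pm\sigma_e\mu_i$.

If $e\notin S$, write $\delta^e_i=q_i\ell_e+c_i$ with $q_i\in\Z$ and $0\leq c_i<\ell_e$. The $c_i$ are distinct. Indeed, $c_i=c_j$ with $i\neq j$ would express a nonzero multiple of $\ell_e$ in terms of the thicknesses of edges of $S$, with all coefficients at most $6\Lambda(r+2)(2r+1)\leq c$ in absolute value, against \eqref{res}. So, if we take $\lambda_e:=-\delta^e_j$, then $j$ is the only tight index. The orders on $C_u$ add up to
$$
\textstyle\sum_iq_i-nq_j+\#\{i:c_i>c_j\},
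$$
which runs through all residues modulo $n$ as $j$ varies. The orders on the two branches together add up to $r$. We may therefore choose $j$ so that $|a(x)|\equiv-1$ at the marked end and $|a(x)|\equiv0$ at the other end, modulo $n$.
\end{nota}

\begin{nota}\label{classes}{\it The classes.}
We partition the nodes on $C_v$ as follows. For each $e\in S$ leaving $v$, the class $P_e$ consists of the edges of type I leaving $v$ whose path in $S$ begins with $e$. The remaining nodes form the class $P_{\rm down}$. Since $\phi$ is least at $o$, this last class is empty for $v=o$, and we then omit it.
\end{nota}

\begin{lemma}\label{num}
For each $v$ there are $s_v$ classes, each containing a point where $a(x)$ is strictly increasing. We have $\wt\leq ck_v$, and there is an integer $m_v$ for which the expected dimension \eqref{eps} is $\epsilon_v$.
\end{lemma}

\begin{proof}
The class $P_e$ contains $e$, with orders $\sigma_e\mu_i$. If $v\neq o$, some edge $e$ joins $v$ to a vertex closer to $o$. By \eqref{gap} this edge enters $v$, so it lies in $P_{\rm down}$, and it has $\beta'>\ell$. Consecutive entries of $\delta^e$ then differ by more than $\ell_e$, so the orders are strictly monotone.

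By \eqref{mu} and \eqref{short}, each branch of each node contributes to $\wt$ at most $6\Lambda(r+2)\cdot r(r+2)+r\leq c$.

Finally, as $|\mu|\equiv1$, the sum $\sum_x|a(x)|$ over $C_v$ is congruent to the left-hand side of \eqref{cong} minus $b_v$. So $g_v+s_vrn/2-\sum_x|a(x)|\equiv\epsilon_v$ modulo $n$, which is the condition for $m_v$ to exist.
\end{proof}

Let $\G_v$ be the scheme of \ref{data} for $C_v$ with these data. Only finitely many sets of data can occur, once $G$, $r$, $d$ and $\Lambda$ are fixed. So, by \eqref{share}, Proposition \ref{local} applies to every $\G_v$ if $X$ is general, whatever the smoothing.

\section{Gluing and lifting}\label{glue}

We view a linear series on $\X_K$ as a column $s$ of $n$ sections of a line bundle. We are going to define matrices $A_v$, and to look for an $s$ such that $s^v:=A_vs$ has a limit on each $C_v$.

\begin{nota}\label{frames}{\it Frames.}
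Let $N$ and $N^+$ be the groups of lower and upper unitriangular matrices of size $n$, let $H$ be the diagonal torus, and let $w_0$ be the matrix reversing the coordinates. For $\delta\in\Gamma^n$, denote by $t^\delta$ the diagonal matrix with entries $t^{\delta_i}$. If $\gamma>0$, and if $\nu\in N$ and $\nu^+\in N^+$ have entries in an $R$-algebra, then so do the following conjugates, and
\begin{equation}\label{contract}
t^{\gamma\mu}\nu\, t^{-\gamma\mu}\equiv1,\qquad t^{-\gamma\mu}\nu^+t^{\gamma\mu}\equiv1\pmod\m .
\end{equation}

Let $(\nu_e)_{e\in S}$ be the universal point of the affine space $N^S$ over $R$. Define matrices $A_v$ on its generic fiber by $A_o:=1$ and
$$
A_v:=t^{-\sigma_e\ell_e\mu}\,\nu_eA_u\qquad\text{for $e\in S$ going from $u$ to $v$.}
$$
\end{nota}

\begin{lemma}\label{bruhat}
There is an open subscheme $Q\subseteq N^S$ such that, for every $e\in E$ going from $u$ to $v$, there are $B_e,B'_e\in GL_n(\O(Q))$ with
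$$
B'_eA_v=t^{-\delta^e}B_eA_u .
$$
Modulo $\m$, the matrix $B'_e$ is diagonal, while $B_e$ equals $\nu_{e'}$ if $e\in P_{e'}$ at $u$, and equals $w_0$ if $e$ has type II. The closed fiber of $Q$ contains every point at which $\nu_{e'}\nu_{e''}^{-1}\in N^+Hw_0N^+$ for all distinct $e',e''\in S$ leaving the same vertex.
\end{lemma}

\begin{proof}
Keep the notation of \ref{ord}. For each vertex $z$ of the path joining $u$ and $v$, set $\tilde A_z:=t^{(\phi(z)-\phi(w))\mu}A_z$. Along an edge $e'$ of the path leaving $z$, the matrix $\tilde A$ gets multiplied by $t^{\gamma\mu}\nu_{e'}t^{-\gamma\mu}$, where $\gamma=\phi(z)-\phi(w)$. Now $\gamma>0$ unless $z=w$. So \eqref{contract} gives
$$
A_v=t^{-\beta'\mu}\,\nu'A_w,\qquad\nu'\in N(\O(N^S)),\qquad\nu'\equiv\nu_{e'}\pmod\m,
$$
where $e'$ is the first edge from $w$ toward $v$. If $e$ has type I, take $B_e:=\nu'$ and $B'_e:=1$.

If $e$ has type II, we have likewise $A_u=t^{-\beta\mu}\nu''A_w$, with $\nu''\equiv\nu_{e''}$ for another edge $e''$ leaving $w$. Let $Q$ be the locus where, for every edge of type II, the matrix $\nu'\nu''^{-1}$ lies in the open Bruhat cell $N^+Hw_0N^+$. Over $Q$ write $\nu'\nu''^{-1}=b_1\tau w_0b_2$, with $b_1,b_2\in N^+$ and $\tau\in H$. By \eqref{contract}, the matrices $b_1':=t^{-\beta'\mu}b_1t^{\beta'\mu}$ and $b_2':=t^{-\beta\mu}b_2t^{\beta\mu}$ are congruent to $1$. We have
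$$
A_v=b_1'\tau\,t^{-\beta'\mu}w_0t^{\beta\mu}\,b_2'A_u=b_1'\tau\,t^{-\delta^e}w_0b_2'A_u .
$$
Take $B_e:=w_0b_2'$ and $B'_e:=(b_1'\tau)^{-1}$.
\end{proof}

\begin{nota}\label{node}{\it Sheaves at a node.}
Let $e$ go from $u$ to $v$, and let $A:=R[x,y]/(xy-t^{\ell_e})$ be the local model of $\X$ at $e$, with $x$ a parameter on $C_u$ and $y$ a parameter on $C_v$. Let $\gamma\in\Gamma$. On the smooth locus of $\Spec A$ consider the line bundle $\O(\gamma)\subset\O\otimes K$ equal to $\O$ where $x\neq0$, and to $t^\gamma\O$ where $y\neq0$. Its module of sections is
$$
J(\gamma)=\bigoplus_{i\in\Z}R\,t^{\max\{0,\gamma-i\ell_e\}}x^i .
$$
It is free over $R$. It is generated over $A$ by at most two monomials, and is finitely presented. The map $\psi\mapsto(\psi,t^{-\gamma}\psi)$ identifies $J(\gamma)\otimes k_0$ with the space of pairs of Laurent polynomials, in $x$ and in $y$, of orders at least $\lceil\gamma/\ell_e\rceil$ and $\lceil-\gamma/\ell_e\rceil$. If $\gamma\in\Z\ell_e$, the coefficients in these two orders are required to agree. Otherwise there is no further condition.

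Up to isomorphism, $\O(\gamma)$ depends only on $\gamma$ modulo $\ell_e$. For $0<\gamma<\ell_e$, the line bundle associated with the $K$-point $x=t^\gamma$ is isomorphic to $\O(\gamma)$, through multiplication by $x-t^\gamma$. Since $R$ is Henselian, this point gives a $K$-point of $\X$, and $\X$ has sections through the smooth points of $X$.

Combining such points, we get a line bundle $\L_1$ on $\dot\X$ together with an isomorphism with $\O(\lambda_e)$ \'etale locally at each node $e$. The local generators $1$ and $t^{\lambda_e}$ extend its restriction to $C_v\cap\dot\X$ to a line bundle on $C_v$. We may and do arrange that this line bundle has degree $m_v$.
\end{nota}

\begin{proof}[Proof of Theorem \ref{thick}]
Let $J$ be the generalized Jacobian of $\X$ over $R$, and set $T:=Q\times_RJ$. It is smooth over $R$ of relative dimension $(|V|-1)rn/2+g$. On $\dot\X\times T$, let $\L$ be the tensor product of $\L_1$ and a Poincar\'e bundle. Consider the vector bundle contained in $(\L\otimes K)^n$ which equals $A_v^{-1}\L^n$ on $\X_v\times T$, for every $v$. Let $\E$ be its direct image on $\X\times T$.

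By Lemma \ref{bruhat}, \'etale locally at the node $e$ the matrix $B_eA_u$ identifies $\E$ with the pullback of $\bigoplus_iJ(\delta^e_i+\lambda_e)$. So $\E$ is finitely presented and flat over $T$. Let $\chi(\E)$ be the Euler characteristic of its fibers. There are $n(|V|-1)+|E\smallsetminus S|$ tight indices in all, so \ref{node} gives
$$
\chi(\E)=\sum_v\Big(n(m_v+1-g_v)-\sum_{x\in C_v}|a(x)|\Big)-n(|V|-1)-|E\smallsetminus S| .
$$
Adding up \eqref{eps} over $v$, and using \eqref{share} and \eqref{sums}, we find
\begin{equation}\label{chi}
\rho=g+\chi(\E)-n^2 .
\end{equation}
Thus $\chi(\E)=n(d+1-g)$. On the generic fiber $\E=\L^n$, so $\L$ has degree $d$ there.

Let $\ZZ\to T$ be the scheme of sections of $\E$. Locally on $T$ the cohomology of $\E$ is computed, universally, by a map of vector bundles $F^0\to F^1$. Then $\ZZ$ is cut out by $\operatorname{rk}F^1$ equations in the total space of $F^0$. By \eqref{chi}, its expected dimension over $R$ is
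$$
\Delta:=\rho+n^2+(|V|-1)\frac{rn}2 .
$$
By Lemma \ref{special} below, the closed fiber of $\ZZ$ is smooth of dimension $\Delta$ at a point where the entries of $s^o$ are linearly independent on $C_o$. By the Jacobian criterion $\ZZ$ is smooth over $R$ at that point, which therefore lifts to an $R$-point.

We obtain a line bundle of degree $d$ on $\X_K$ with $n$ sections. A linear relation among them could be scaled to have coefficients in $R$, not all in $\m$, and would then reduce to a relation on $C_o$. So they are independent.
\end{proof}

It remains to supply the point of the closed fiber $\ZZ_0$.

\begin{lemma}\label{special}
There is a point at which $\ZZ_0$ is smooth of dimension $\Delta$ and the entries of every $s^v$ are linearly independent.
\end{lemma}

\begin{proof}
Let $Y_v$ be the scheme parametrizing a line bundle $L_v\in\Pic^{m_v}C_v$, matrices $\nu_e\in N$ for the edges $e\in S$ leaving $v$, and a column $s^v$ of linearly independent rational sections of $L_v$, such that the flags
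$$
W^e_i:=\langle(\nu_es^v)_i,\dots,(\nu_es^v)_r\rangle,\qquad
W^{\rm down}_i:=\langle s^v_0,\dots,s^v_{r-i}\rangle
$$
define a point of $\G_v$. For $v=o$ the flag $W^{\rm down}_\bullet$ is subject to no condition. By Lemma \ref{bruhat} and \ref{node}, the conditions defining $\G_v$ are exactly the conditions on the orders of $s^v$ satisfied by a section of $\E$ on $X$.

The group $N$ parametrizes bijectively the flags opposite to $W^{\rm down}_\bullet$. So, for $v\neq o$, a point of $Y_v$ is a point of $\G_v$ at which the other flags are opposite to $W^{\rm down}_\bullet$, together with a basis adapted to $W^{\rm down}_\bullet$. A point of $Y_o$ is a point of $\G_o$ together with a basis in a nonempty open set. Hence $Y_v\to\G_v$ is smooth, of relative dimension $n(n+1)/2$ if $v\neq o$, and $n^2$ if $v=o$.

Let $Y\subseteq\prod_vY_v$ be the open subset lying over the points with the properties listed in Proposition \ref{local}. It is nonempty and smooth, and
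$$
\dim Y=\rho+n^2+(|V|-1)\frac{n(n+1)}2 .
$$
Two flags $W^{e'}_\bullet$ and $W^{e''}_\bullet$ at the same vertex are opposite if and only if $\nu_{e'}\nu_{e''}^{-1}\in N^+Hw_0N^+$. So $Y$ maps into $Q$, by property \eqref{opp}.

Let $e$ go from $u$ to $v$, and let $i$ be tight for $e$. Denote by $c_{e,i}$ and $c'_{e,i}$ the coefficients of $(B_es^u)_i$ and $(B'_es^v)_i$ in the orders \eqref{ceil}. They do not vanish on $Y$. Indeed, $\delta^e$ is strictly increasing and $i$ is tight, so on either branch the next order in the sequence $a(x)$ is strictly larger; now use property \eqref{exact}.

Replace $\prod\Pic^{m_v}C_v$ by an open subset over which $Y$ is still nonempty and the Poincar\'e bundles are trivial at the nodes. A line bundle on $X$ is then given by its restrictions to the $C_v$ and by gluing parameters $z_e\in\Gm$, where we take $z_e=1$ for $e\in S$. By \ref{node}, an open subscheme of $\ZZ_0$ is cut out in $Y\times\Gm^{E\smallsetminus S}$ by the equations
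$$
c_{e,i}=z_e\,c'_{e,i}\qquad(e\in E,\ i\text{ tight}).
$$

For $e\notin S$ there is one equation, and it determines $z_e$. The equations for $e\in S$ define the fiber over the identity of the map
$$
Y\longrightarrow H^S,\qquad\text{with components }c_{e,i}/c'_{e,i}.
$$
Now $(\tau_v)\in H^V$ acts on $Y$, by $s^v\mapsto\tau_vs^v$ and by $\nu_e\mapsto\tau_u\nu_e\tau_u^{-1}$ for $e$ leaving $u$. The map is equivariant for the homomorphism $H^V\to H^S$ with components $\tau_u\tau_v^{-1}$, which is surjective because $S$ is a tree. So the map is surjective, and it is smooth by generic smoothness. Its fiber is therefore nonempty and smooth, of dimension $\dim Y-n(|V|-1)=\Delta$.
\end{proof}

\begin{remark}
In the situation of Theorem \ref{main}, our line bundle gives a section of $N^d_f$ contained in the closure of $W^r_d(\X_K)$. Every extension of it to $\X$ has at least $r+1$ sections on $X$. If $X$ is $d$-general in the sense of \cite{CE}, then $N^d_f$ is the moduli scheme of balanced line bundles on the fibers of $f$. So the limit of $W^r_d$ in the compactified Picard scheme contains a balanced line bundle on $X$ itself.
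\end{remark}

\begin{nota}{\it Components of small genus.}
The examples in \cite{CM} are special curves in their stratum. We finish by showing that the existence theorem over $K$ can fail along a whole stratum, for every regular smoothing. Notice that $\rho(4,1,3)=0$.
\end{nota}

\begin{prop}\label{triangle}
Let $X=C_1\cup C_2\cup C_3$, where the $C_i$ are smooth of genus $1$ and any two of them meet at one node. Then no regular smoothing of $X$ has a $K$-rational $g^1_3$.
\end{prop}

\begin{proof}
Choose a basis $\omega_0,\dots,\omega_3$ of the sections of the relative dualizing sheaf $\omega_f$ as follows. On $X$, the section $\omega_0$ has nonzero residues at the three nodes. For $i>0$, the section $\omega_i$ is a regular differential on $C_i$ and vanishes on the other two components.

For $1\leq i<j\leq3$, the product $\omega_i\omega_j$ vanishes on $X$, and doubly on the third component. So $\eta_{ij}:=\omega_i\omega_j/t$ is a section of $\omega_f^2$ vanishing at the two nodes other than $C_i\cap C_j$. It does not vanish at $C_i\cap C_j$, because a nonzero regular differential in genus $1$ has no zeros. The sections of $\omega_X^2$ vanishing at all three nodes form a space of dimension $6$, with basis the $\omega_i^2$ and $\omega_0\omega_i$ for $i>0$. Hence these six sections and the $\eta_{ij}$ form a basis of $H^0(\omega_f^2)$ over $k[[t]]$.

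It follows that $\Sym^2H^0(\omega_{\X_K})\to H^0(\omega_{\X_K}^2)$ is surjective, so $\X_K$ is not hyperelliptic. Expanding $\omega_0^2$ in our basis, we find that the quadric through the canonical curve is
$$
tz_0^2-t\sum_{i>0}(a_iz_i^2+b_iz_0z_i)-\sum_{0<i<j}c_{ij}z_iz_j,\qquad a_i,b_i,c_{ij}\in k[[t]].
$$
Evaluation at the nodes shows that the $c_{ij}$ are units. The determinant of this form is $-tc_{12}c_{13}c_{23}/4$ modulo $t^2$, so it is not a square in $K$. Thus the two rulings are conjugate over $K$. They cut out the only two $g^1_3$'s on the geometric generic fiber, and so neither of these is defined over $K$.
\end{proof}

\end{document}
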